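\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bX}{{\bf X}}
\newcommand{\Reg}{{\rm Reg}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Relaxation of multi lane traffic flows in finite time:\\
bottlenecks, signals and nonconcave fundamental diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blank proved that in the $K$-lane Burgers automaton every regular
configuration of noncritical density starts to move as a rigid body
after finitely many steps. We extend this theorem to all attractive
order preserving nearest neighbor rules, whose fundamental diagrams
need not be concave, and to all max-plus linear rules of finite range.
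The number of lanes may vary periodically along the road, and the rule
may vary periodically in space and time. The fundamental diagram is
piecewise linear, and away from its corners and endpoints every regular
configuration becomes an exact travelling wave. The transient period is
linear in the length scale on which the initial density averages out.
This order is optimal, the statement fails at every corner, and order
preservation alone does not suffice for it.
\end{abstract}

\noindent{\bf Keywords}: traffic flow, cellular automaton, fundamental
diagram, transient period, travelling wave.

\medskip
\noindent{\bf AMS Subject Classification}: Primary 37B15; Secondary
37L60, 90B20, 15A80.

\section{Introduction}

A basic deterministic model of a highway with $K$ lanes is the Burgers
automaton of Nishinari and Takahashi \cite{NT}. A site $x$ of the
lattice holds $X(x)\le K$ particles, and at each step
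\begin{equation}\label{e:bca}
 \min\{X(x),\,K-X(x+1)\}
\end{equation}
of them pass to the site $x+1$. Blank \cite[Theorem 3.1]{B1} considered
this map on the infinite lattice for {\em regular} configurations, in
which the density of every block of length $N$ is within $\phi(N)\to0$
of a number $\rho$. He proved that if $\rho\ne K/2$, then after at most
$\frac14(\phi^{-1}(|K/2-\rho|)+1)^2$ steps either all particles or all
holes move freely. From then on the map acts as a shift, and the
average velocity is $\min\{1,K/\rho-1\}$.

This particular map is now well understood. In \cite{B2} Blank found
the exact life-time of a jam, which makes the above estimate linear,
and treated fast particles and general initial configurations. For one
lane and random initial data see \cite{F,BF,BHK}. Less is known about
other rules. Binary rules with four neighbors were solved in
\cite{TMHF}. In \cite{OMT} max-min-plus expressions were found for a
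number of rules with five neighbors, including nonconcave ones, but
their asymptotic behavior was left open there. On a finite ring,
inhomogeneous max-plus linear models become periodic by the cyclicity
theorem \cite{BCOQ}; see \cite{Fa} for a recent application to traffic.
The general transient bounds of that theory \cite{NC} grow with the
size of the system, so they do not apply to an infinite road. In the
continuum, periodic solutions of a Hamilton--Jacobi equation
$u_t+H(u_x)=0$ converge to travelling waves as $t\to\infty$ without any
convexity assumption \cite{P}.

Our aim is to show that Blank's theorem needs neither a homogeneous
road, nor a concave fundamental diagram, nor a formula for solutions.
We allow lane drops, bottlenecks and traffic lights in any periodic
arrangement, and we consider two types of rules. Type A consists of all
nearest neighbor rules with two natural monotonicity properties.
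Type B consists of all max-plus linear rules, among them
(\ref{e:bca}). For both types we prove the following. {\em For a
density $\rho$ strictly between those of the empty and the full road,
all regular configurations of density $\rho$ become exact travelling
waves in finite time if and only if the fundamental diagram $F$ is
differentiable at $\rho$.} The waves have speed $F'(\rho)$, and the
transient period is $O(\phi^{-1}(\Delta/2)+1/\Delta)$, where $\Delta$
is the distance from $\rho$ to the nearest corner or endpoint of the
diagram.

The main contribution is the result for type A, where no variational
principle is available. We use instead the fact that perturbations
spread along a planar graph. The idea of exploiting planarity comes
from the zero number method for parabolic equations and tridiagonal
systems \cite{M,S}. Our systems, however, have no strong maximum
principle, the lattice is infinite, and we need a finite bound on the
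time. For type B we adapt the insertion and removal of cycles familiar
from max-plus algebra \cite{NC}.

Section~\ref{s:model} introduces the models. In Section~\ref{s:reg} we
construct the fundamental diagram and state the main result,
Theorem~\ref{t:main}. It is proved in Section~\ref{s:A} for type A and
in Section~\ref{s:B} for type B. Section~\ref{s:sharp} discusses
sharpness, and Section~\ref{s:stat} derives exponential relaxation for
random initial configurations.

\section{Multi lane models on a periodic road}\label{s:model}

Fix an integer $P\ge1$ and a $P$-periodic sequence of positive integers
$K(x)$, $x\in\Z$, with mean value $\bar K$. The space of configurations
is $\bX:=\prod_x\{0,1,\dots,K(x)\}$, and we write
$m(X_k^l):=\sum_{x=k}^lX(x)$. A {\em rule} specifies the number
$q_{x,t}(X)$ of particles crossing the bond $(x,x+1)$ at time $t$. The
trajectory of $X=X_0$ is given by $X_{t+1}=T_tX_t$, where
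$$ T_tX(x):=X(x)+q_{x-1,t}(X)-q_{x,t}(X). $$
As in \cite{NT}, we describe a trajectory by its counting function $h$,
defined up to a constant by
\begin{equation}\label{e:h}
 h(x,t)-h(x-1,t)=X_t(x),\qquad h(x,t+1)=h(x,t)-q_{x,t}(X_t).
\end{equation}
All tables and coefficients below are $P$-periodic both in $x$ and in
$t$.

\medskip\noindent{\bf Type A.} Here $q_{x,t}(X)=q_{x,t}(X(x),X(x+1))$
is given by an integer table with
$0\le q_{x,t}(a,b)\le\min\{a,K(x+1)-b\}$, so that $T_t$ maps $\bX$ into
itself. We impose two conditions.
\begin{itemize}
\item[(O)] Each table is nondecreasing in $a$, nonincreasing in $b$,
and satisfies $q(a+1,b)\le q(a,b+1)+1$.
\item[(A)] There are no $x,t,i,a,b$ such that both
$q_{x,t}(i+1,b)>q_{x,t}(i,b)$ and $q_{x-1,t}(a,i+1)<q_{x-1,t}(a,i)$.
\end{itemize}
Condition (O) is order preservation: if every particle of one flow is
at least as far ahead as its counterpart in another flow, this remains
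so (Lemma~\ref{l:max}). Given (O), condition (A) is equivalent to
attractiveness: $X\le Y$ implies $T_tX\le T_tY$.

For example, take a constant $K$ and any nonnegative integer function
$f$ on $\{0,\dots,K\}$ with $f(0)=f(K)=0$ and $|f(i+1)-f(i)|\le1$. The
Godunov table
$$ q(a,b)=\min_{a\le i\le b}f(i)\quad(a\le b),\qquad
   q(a,b)=\max_{b\le i\le a}f(i)\quad(a\ge b) $$
satisfies (O). It satisfies (A) because the two inequalities there
force $f(i+1)>f(i)$ and $f(i+1)<f(i)$ respectively. For trapezoidal $f$
this is the cell transmission model \cite{D}, but $f$ may have any
number of humps. Both conditions survive the replacement of $q_{x,t}$
by $\min\{q_{x,t},M(x,t)\}$ with periodic integers $M(x,t)\ge0$, which
describes bottlenecks and red lights. Also, arbitrary tables satisfying
(O) form a rule of type A if adjacent bonds are never open at the same
time.

\medskip\noindent{\bf Type B.} Here $T_t$ maps $\bX$ into itself and,
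for some range $r\ge1$,
\begin{equation}\label{e:B}
 h(x,t+1)=\max_{|j|\le r}\{h(x+j,t)-c_{x,t}(j)\},
 \qquad c_{x,t}(j)\in\Z\cup\{+\infty\},
\end{equation}
with at least one finite coefficient for each $(x,t)$. The main example
is the Burgers automaton with variable lanes and signals,
$$ q_{x,t}(X)=\min\{X(x),\ K(x+1)-X(x+1),\ M(x,t)\}. $$
Another one, for constant $K$, is the fast particle rule
$h(x,t+1)=\max\{h(x-r,t),\,h(x+1,t)-K\}$.

\medskip
Throughout, $C$, $c$ and the constants in $O(\cdot)$ depend only on the
rule and may change from line to line. For nearest neighbor tables we
put $r=1$.

For comparison purposes we extend the dynamics to real configurations,
$X(x)\in[0,K(x)]$. For type B we keep the formula (\ref{e:B}). It
preserves these bounds, because it commutes with
$h\mapsto\lfloor h+\theta\rfloor$ and
$h=\int_0^1\lfloor h+\theta\rfloor\,d\theta$. For a table satisfying
(O) we cut each unit square of the $(a,b)$-plane into two triangles by
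the diagonal of slope $-1$, and interpolate linearly on each triangle.
The bounds $0\le q\le\min\{a,K(x+1)-b\}$ persist. By (O) and
integrality, the gradient of $q$ on each triangle is $(0,0)$, $(1,0)$
or $(0,-1)$. Integrating along a segment we get
\begin{equation}\label{e:O}
 q(a,b)-q(a',b')\le\max\{0,\ a-a',\ b'-b\}.
\end{equation}
A {\em solution} is a counting function of a real trajectory, defined
for $t\ge0$.

\begin{lemma}\label{l:max}
Let the rule satisfy {\rm(O)} or be of type B, and let $h,g$ be
solutions.

{\rm(a)} The difference $d=h-g$ satisfies
$\min_{|j|\le r}d(x+j,t)\le d(x,t+1)\le\max_{|j|\le r}d(x+j,t)$.

{\rm(b)} For each $(x,t)$ there is $|j|\le r$ such that
$h(x,t+1)-h(x+j,t)$ is an integer of modulus at most $C$.
\end{lemma}

\begin{proof}
For type B both statements are clear from (\ref{e:B}). For a table,
(\ref{e:h}) and (\ref{e:O}) give
$$ d(x,t+1)\ge d(x,t)-\max\{0,\ d(x,t)-d(x-1,t),\ d(x,t)-d(x+1,t)\}. $$
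This is the lower bound in (a), and exchanging $h$ and $g$ gives the
upper one. The three possible gradients give (b) with $j=0,-1,1$
respectively.
\end{proof}

\section{Regular configurations and the fundamental diagram}
\label{s:reg}

A solution $g$ is a {\em plane wave} of density $\rho$ and flux $F$ if
$$ g(0,0)=0,\qquad g(x+P,t)=g(x,t)+\rho P,\qquad g(x,t+P)=g(x,t)-FP. $$
These are discrete counterparts of the correctors of periodic
homogenization. Clearly
\begin{equation}\label{e:plane}
 g(x,t)=\rho x-Ft+O(1).
\end{equation}
From now on $n:=P\cdot P!$. In particular, $n=1$ for a homogeneous
rule.

\begin{lemma}\label{l:F}
Let the rule satisfy {\rm(O)} or be of type B. Plane waves exist for
each $\rho\in[0,\bar K]$, and their flux $F(\rho)$ depends only on
$\rho$. The function $F$ is continuous and consists of finitely many
linear pieces $v\rho+\beta$, with $|v|\le r$, $vn\in P\Z$ and
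$\beta n\in\Z$.
\end{lemma}

\begin{proof}
The real $P$-periodic configurations of mean $\rho$ form a compact
convex set, which the continuous map $S:=T_{P-1}\cdots T_0$ preserves.
By Brouwer's theorem $S$ has a fixed point in this set, and its
counting function, normalized at the origin, is a plane wave. For two
plane waves, Lemma~\ref{l:max}(a) and (\ref{e:plane}) give
$|F-F'|t\le|\rho-\rho'|rt+C$ for all $t$. So $F(\rho)$ is well defined
and Lipschitz.

Apply Lemma~\ref{l:max}(b) to a plane wave repeatedly, starting at the
point $(0,P^2)$ and going back to time $0$. Among the positions visited
at the times $0,P,\dots,P^2$, two are congruent modulo $P$. Hence
$\rho\,pP-F(\rho)\,lP$ is an integer of modulus at most $C$ for some
integers $1\le l\le P$ and $|p|\le rl$. Thus the graph of the
continuous function $F$ lies in finitely many lines, with slopes $p/l$
and intercepts in $(lP)^{-1}\Z$. This proves the remaining claims.
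\end{proof}

We call $F$ the {\em fundamental diagram} and its maximal intervals of
linearity the {\em phases}. The endpoints of the phases, that is,
$0$, $\bar K$ and the corners of $F$, are the {\em critical} densities.
For (\ref{e:bca}) we have $F(\rho)=\min\{\rho,K-\rho\}$, and for the
Godunov table $F$ is the linear interpolation of $f$. Concave diagrams
of signalized roads were studied by variational methods in \cite{DG}.

Following \cite{B1}, we write $X\in\Reg(\rho,\phi)$ and call $X\in\bX$
{\em regular} if $\phi$ decreases to zero and
$$ \Big|\frac1N\,m(X_{x+1}^{x+N})-\rho\Big|\le\phi(N)
   \qquad\text{for all }x\in\Z,\ N\ge1. $$

\begin{theorem}\label{t:main}
Let the rule be of type A or B. Let $X\in\Reg(\rho,\phi)$, where $\rho$
is at distance $\Delta>0$ from the set of critical densities, and put
$v=F'(\rho)$. Let $N\ge1/\Delta$ be an integer with
$\phi(N)\le\Delta/2$. Then for all $t\ge CN$
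\begin{equation}\label{e:wave}
 X_{t+n}(x+vn)=X_t(x)\qquad\text{for all }x\in\Z.
\end{equation}
For these $t$ the average velocity over $n$ steps is well defined, and
$$ \lim_{L\to\infty}\frac1{n\,m((X_t)_{-L}^{L})}
   \sum_{s=t}^{t+n-1}\sum_{x=-L}^{L}q_{x,s}(X_s)=\frac{F(\rho)}{\rho}. $$
\end{theorem}

We shall prove a more general statement, in which $X$ need not have a
density at all.

\begin{theorem}\label{t:gen}
Let the rule be of type A or B, and let $F(\rho)=v\rho+\beta$ on a
phase $[\rho_1,\rho_2]$. Suppose that $X\in\bX$, $\delta>0$ and $D\ge1$
satisfy
\begin{equation}\label{e:hyp}
 (\rho_1+\delta)\ell-D\le m(X_{x+1}^{x+\ell})\le(\rho_2-\delta)\ell+D
 \qquad\text{for all }x\in\Z,\ \ell\ge1.
\end{equation}
Then for all $t\ge CD/\delta$ and all $x$
\begin{equation}\label{e:hwave}
 h(x+vn,t+n)=h(x,t)-\beta n,
\end{equation}
and hence (\ref{e:wave}) holds.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}, given
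Theorem~\ref{t:gen}]
For a block of length $\ell\ge N$ we have
$|m-\rho\ell|\le\Delta\ell/2$. A shorter block is the difference of
blocks of lengths $\ell+N$ and $N$, so for it
$|m-\rho\ell|\le\Delta\ell/2+\Delta N$. Thus (\ref{e:hyp}) holds with
$\delta=\Delta/2$ and $D=\Delta N$, which gives (\ref{e:wave}). By
(\ref{e:hwave}),
$$ \sum_{s=t}^{t+n-1}q_{x,s}(X_s)=h(x,t)-h(x,t+n)
   =h(x,t)-h(x-vn,t)+\beta n. $$
The configuration $X_t$ has density $\rho$, since
$h(\cdot,t)-h(\cdot,0)$ is bounded. So the spatial mean of the right
hand side is $vn\rho+\beta n=nF(\rho)$.
\end{proof}

\noindent{\bf Remark.} For the rule (\ref{e:bca}) the relation
(\ref{e:hwave}) says that all particles ($v=1$) or all holes ($v=-1$)
are free, which is the conclusion of \cite{B1}. In this case the
constants can be found exactly. Indeed,
$h(x,t)=\max_{0\le i\le t}\{h(x-t+2i,0)-iK\}$. Hence all particles of
$X_t$ are free if and only if for every $y$ there is $1\le j\le t+1$
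with $m(X_{y-2j+1}^y)\le jK$. This holds as soon as
$\phi(2t+2)\le K/2-\rho$, also for $\rho=0$. This special case is in
substance contained in \cite{NT,B2}.

\medskip
The following notation is used in the next two sections, where we work
under the assumptions of Theorem~\ref{t:gen}. For a point $z=(y,s)$ of
space-time and a real $u$ put
$$ \tau z:=(y+vn,s+n),\qquad \xi(z):=y-vs,\qquad
   \psi(u):=\max\{\rho_1u,\rho_2u\}. $$
The translation $\tau$ is a symmetry of the rule and preserves $\xi$.
Every plane wave with density $\rho\in[\rho_1,\rho_2]$ satisfies
\begin{equation}\label{e:plane2}
 g(\tau z)=g(z)-\beta n,\qquad g(z)=\rho\,\xi(z)-\beta s+O(1).
\end{equation}
We take $h$ to be integer valued and denote by $H$ the linear
interpolation of $h(\cdot,0)$. By (\ref{e:hyp}), for all real $\xi_0$
and $u$,
\begin{equation}\label{e:H}
 -\psi(-u)+\delta|u|-CD\le H(\xi_0+u)-H(\xi_0)\le\psi(u)-\delta|u|+CD.
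\end{equation}
Note that (\ref{e:hyp}) forces $\delta\le\bar K$, so terms of order
$1$ or $D$ are absorbed in $CD/\delta$.

\section{Dynamics of jams for rules of type A}\label{s:A}

For $k\ge1$ put
$$ w_k(z):=h(\tau^kz)+k\beta n-h(z),\qquad w:=w_1. $$
Each $w_k$ is a difference of two solutions, and
$w_k(z)=\sum_{i=0}^{k-1}w(\tau^iz)$. In the low density phase of
(\ref{e:bca}), $w(x,t)$ is the number of jammed particles at the site
$x+1$. So we think of the set $\{w\ne0\}$ as the jams, and we must
show that it is empty after time $CD/\delta$. We first refine the
lattice so that jams propagate along a planar graph. Then we show that
a jam can neither drift for long in the coordinate $\xi$ nor linger
for long.

Fix $x$ and $t$. Call an interval $[i,i+1]\subset[0,K(x)]$, $i\in\Z$,
{\em forward} if $q_{x,t}(i+1,b)>q_{x,t}(i,b)$ for some integer $b$.
Let $R_{x,t}(a)$ be the length of the part of $[0,a]$ covered by
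forward intervals, and let $R^*_{x,t}(a):=a-R_{x,t}(a)$. Both functions
are nondecreasing and take integer values at integers.

By definition, $q_{x,t}(a,b)$ is constant in $a$ on each interval which
is not forward. By (A), it is constant in $b$ on each forward interval
of the site $x+1$. Deleting the corresponding strips from the domain of
$q_{x,t}$, we obtain a representation
\begin{equation}\label{e:Q}
 q_{x,t}(a,b)=Q_{x,t}\big(R_{x,t}(a),\,R^*_{x+1,t}(b)\big).
\end{equation}
The function $Q_{x,t}$ is continuous and piecewise linear on a possibly
degenerate rectangle, with the same three possible gradients. Hence it
also satisfies (\ref{e:O}). Writing $a,b,b'$ for $X(x-1),X(x),X(x+1)$
and omitting $t$, we have
$$ TX(x)=\big[R_x(b)-Q_x(R_x(b),R^*_{x+1}(b'))\big]
        +\big[R^*_x(b)+Q_{x-1}(R_{x-1}(a),R^*_x(b))\big]. $$
Both brackets are nondecreasing in $a,b,b'$. So the maps $T_t$ are
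attractive on real configurations too.

The {\em nodes} are the points $(x,t)$ with $x\in\Z$ and the points
$(y,t+\frac12)$ with $y\in\frac12\Z$, where $t=0,1,\dots$. The
{\em parents} of a node $(y,s)$, $s>0$, are the nodes $(y',s-\frac12)$
with $|y'-y|\le\frac12$. A {\em path} is a finite sequence of nodes,
each of them a parent of the preceding one. Its {\em duration} is the
length of the time interval which it covers. We extend every solution
to all nodes by
$$ h(x,t+\tfrac12):=h(x,t),\qquad
   h(x-\tfrac12,t+\tfrac12):=h(x,t)-R_{x,t}(X_t(x)). $$
This extension commutes with $\tau$ and preserves integrality.

\begin{lemma}\label{l:planar}
{\rm(a)} At every node of positive time, the difference of two
solutions lies between its minimum and its maximum over the parents of
that node.

{\rm(b)} If two paths have no common node, then one of them stays
strictly to the left of the other during their common time interval.
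\end{lemma}

\begin{proof}
(a) At $(x,t+\frac12)$ there is nothing to prove. At
$(x-\frac12,t+\frac12)$ the claim holds because $R(a)-R(a')$ lies
between $0$ and $a-a'$. Finally, put $s=t+\frac12$. Then
$h(x+\frac12,s)=h(x,s)+R^*_{x+1,t}(X_t(x+1))$, so (\ref{e:Q}) gives
$$ h(x,t+1)=h(x,s)-Q_{x,t}\big(h(x,s)-h(x-\tfrac12,s),\
   h(x+\tfrac12,s)-h(x,s)\big). $$
Since $Q_{x,t}$ satisfies (\ref{e:O}), the proof of
Lemma~\ref{l:max}(a) applies.

(b) In one step the difference of the two positions changes by at most
$1$. At one end of the step the time is an integer, and there this
difference is a nonzero integer. So it cannot change sign without
vanishing.
\end{proof}

The next lemma provides wedge shaped solutions which travel rigidly.

\begin{lemma}\label{l:wedge}
For every real $\xi_0$ there are solutions $g^\pm$ such that at all
nodes $z=(y,s)$ we have $g^\pm(\tau z)=g^\pm(z)-\beta n$ and
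$$ g^+(z)=\psi(\xi(z)-\xi_0)-\beta s+O(1),\qquad
   g^-(z)=-\psi(\xi_0-\xi(z))-\beta s+O(1). $$
\end{lemma}

\begin{proof}
First we choose plane waves depending continuously on the density. The
construction is of a kind usual for order preserving maps, cf.\
\cite{DH}. The empty and the full road are fixed points of
$S=T_{P-1}\cdots T_0$. Let $G\le G'$ be $P$-periodic fixed points with
means $\rho<\rho'$. The real $P$-periodic configurations between $G$
and $G'$ with mean $(\rho+\rho')/2$ form a nonempty compact convex set.
By attractiveness it is invariant under $S$, so it contains a fixed
point. Repeated bisection gives an ordered family of fixed points
$G_\rho$ for a dense set of $\rho$. The ordering implies
$|G_\rho(x)-G_{\rho'}(x)|\le P|\rho-\rho'|$, so the family extends
continuously to $[0,\bar K]$. Let $g_\rho$ be the corresponding plane
waves.

A {\em pattern} is a choice, $P$-periodic in $x$ and $t$, of one closed
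triangle in the domain of each table $q_{x,t}$. A solution
{\em follows} the pattern if $(X_t(x),X_t(x+1))$ always lies in the
chosen triangle. There are finitely many patterns, and each $g_\rho$
follows at least one. The set of $\rho$ for which $g_\rho$ follows a
given pattern is closed.

We claim that there are densities
$\rho_1=\alpha_0<\dots<\alpha_k=\rho_2$ such that $g_{\alpha_i}$ and
$g_{\alpha_{i+1}}$ follow a common pattern for each $i$. Given
$\alpha_i<\rho_2$, choose a pattern followed by $g_\rho$ for a sequence
of densities strictly decreasing to $\alpha_i$. Then $g_{\alpha_i}$
follows it too. Let $\alpha_{i+1}$ be the largest $\rho\le\rho_2$ for
which $g_\rho$ follows it. No pattern is chosen twice, so the process
ends at $\rho_2$.

In terms of the counting function, a triangle is given by upper bounds
on differences of the three numbers $h(x-1,t)$, $h(x,t)$, $h(x+1,t)$.
Such bounds are preserved under addition of constants, maxima and
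minima. On the triangle the rule reads $h(x,t+1)=h(x+j,t)+{\rm const}$
with a fixed $j$. Therefore, if two solutions follow a common pattern,
their maximum and minimum are solutions, also after adding arbitrary
constants to them.

Choose constants $\gamma_i$ so that the convex function
$\max_i(\alpha_iu-\gamma_i)$ has its $k$ corners at
$u=\Lambda,2\Lambda,\dots,k\Lambda$. On the integer lattice put
$$ g^+:=\max_i\,(g_{\alpha_i}-\gamma_i),\qquad
   g^-:=\min_i\,(g_{\alpha_i}+\gamma_i). $$
By (\ref{e:plane2}), we can take $\Lambda$ so large, depending only on
the rule, that for each $(x,t)$ a single pair of consecutive indices
realizes the maximum at all four points $(x\pm1,t)$, $(x,t)$,
$(x,t+1)$, and likewise for the minimum. Hence $g^\pm$ are solutions.
By (\ref{e:plane2}) they have the required properties for $\xi_0=0$.
For general $\xi_0$, translate them by the multiple of $P$ nearest to
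$\xi_0$.
\end{proof}

\begin{lemma}\label{l:bounded}
At all nodes $z=(y,s)$ we have $h(z)=H(\xi(z))-\beta s+O(D)$.
Consequently $|w_k|\le CD$, uniformly in $k$.
\end{lemma}

\begin{proof}
Take $g^\pm$ with $\xi_0=\xi(z)$. By (\ref{e:H}), at time $0$ we have
$g^--CD\le h-H(\xi_0)\le g^++CD$. By Lemma~\ref{l:planar}(a) these
inequalities hold at all nodes, and in particular at $z$. The second
claim follows since $\xi(\tau^kz)=\xi(z)$.
\end{proof}

Call a path $\Pi$ {\em simple} if $\Pi$ and $\tau\Pi$ have no common
node.

\begin{lemma}\label{l:simple}
A simple path on which $w$ is everywhere positive, or everywhere
negative, has duration at most $CD/\delta$.
\end{lemma}

\begin{proof}
Let $w>0$ on a simple path $\Pi$ with time interval $[s_0,s_1]$, where
we may assume $s_1-s_0\ge n$. Let $\eta(s)$ be the $\xi$-coordinate of
$\Pi$ at time $s$. That of $\tau\Pi$ is $\eta(s-n)$. By
Lemma~\ref{l:planar}(b), for $s_0+n\le s\le s_1$ the difference
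$\eta(s)-\eta(s-n)$ is a nonzero multiple of $\frac12$ of constant
sign. Assume that it is positive; otherwise exchange left and right in
what follows. Then $\tau\Pi$ lies to the left of $\Pi$, and
\begin{equation}\label{e:drift}
 \eta(s')-\eta(s)\ge\frac{s'-s}{2n}-C\qquad(s_0\le s\le s'\le s_1).
\end{equation}

Let $z_*$ be a middle node of $\Pi$. Take $g^+$ with $\xi_0=\xi(z_*)$
and put $d:=h-g^+-H(\xi_0)$. By Lemmas~\ref{l:wedge} and
\ref{l:bounded} and by (\ref{e:H}),
$$ d(\tau z)-d(z)=w(z),\qquad d(z_*)\ge-CD,\qquad
   d(z)\le CD-\delta|\xi(z)-\xi_0|. $$
So all nodes with $d\ge d(z_*)$ lie in a strip $|\xi-\xi_0|\le W$,
where $W=CD/\delta$.

Suppose that $s_1-s_0$ exceeds a sufficiently large multiple of $W$.
By (\ref{e:drift}), the node of $\Pi$ at time $s_0$ lies to the left of
the strip, and all nodes of $\Pi$ at times $\ge s_1-n$ lie to the right
of it. Let $z'$ maximize $d$ on $\Pi$. It lies in the strip, so its
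time is less than $s_1-n$. Hence the time of $\tau z'$ belongs to
$[s_0+n,s_1]$, and $\tau z'$ lies to the left of $\Pi$. Moreover,
$$ d(\tau z')=d(z')+w(z')>\max_\Pi d. $$
By Lemma~\ref{l:planar}(a) there is a path $\Gamma$ from $\tau z'$ back
to time $s_0$ on which $d\ge d(\tau z')$. This path stays in the strip.
On the other hand, it has no common node with $\Pi$, so it stays to the
left of $\Pi$. At time $s_0$ it is therefore outside the strip, a
contradiction.

If $w<0$ on $\Pi$, the same argument applies to $d:=g^-+H(\xi_0)-h$.
\end{proof}

Let $\mu(s)$ be the maximum of $w$ over the nodes of time $s$. Since
$h$ is integer valued and has bounded increments, $\mu(s)$ is an
integer of modulus at most $C$. By Lemma~\ref{l:planar}(a) it does not
increase with $s$.

\begin{lemma}\label{l:drop}
If $s_0<s_1$ and $\mu(s_0)=\mu(s_1)>0$, then $s_1-s_0\le CD/\delta$.
\end{lemma}

\begin{proof}
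Put $\kappa:=\mu(s_0)\ge1$, and let $J$ be the set of nodes of time
$\ge s_0$ at which $w=\kappa$. At any node $z$ of time $\ge s_0$ we
have $w_{j+1}(z)\le(j+1)\kappa$, with equality exactly when
$z,\tau z,\dots,\tau^jz\in J$. Applying Lemma~\ref{l:planar}(a) to
$w_{j+1}$ we obtain:
\begin{itemize}
\item[$(*)$] if $z,\tau z,\dots,\tau^jz\in J$ and $z$ has time $>s_0$,
then $z$ has a parent $z'$ with $z',\tau z',\dots,\tau^jz'\in J$.
\end{itemize}

We claim that for every $s=s_1,s_1-\frac12,\dots,s_0$ there are a node
$z$ of time $s$, an integer $j\ge0$ with $z,\tau z,\dots,\tau^jz\in J$,
and a simple path $\Pi\subset J$ which starts at time $s_1$ and ends at
$\tau^jz$. For $s=s_1$ take $j=0$ and a single node of $J$.

Let the claim hold for some $s>s_0$, and take $z'$ from $(*)$. The node
$\zeta:=\tau^jz'$ belongs to $J$ and is a parent of $\tau^jz$. Append
it to $\Pi$. If the new path is simple, the claim holds for $s-\frac12$
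with $z'$ and $j$. Otherwise the new path contains a node together with
its image under $\tau$. One of the two is $\zeta$, and $\zeta$ is the
earliest node of the path, so $\tau\zeta\in\Pi$. Thus
$\tau^{j+1}z'\in J$. Cut $\Pi$ off at $\tau\zeta$. The resulting path
is simple, and the claim holds for $s-\frac12$ with $z'$ and $j+1$.

Now take $s=s_0$. By Lemma~\ref{l:bounded},
$j+1\le(j+1)\kappa=w_{j+1}(z)\le CD$. By Lemma~\ref{l:simple}, the
duration $s_1-s_0-jn$ of $\Pi$ is at most $CD/\delta$. Together these
bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen} for type A]
The function $\mu$ takes at most $C$ positive values, and by
Lemma~\ref{l:drop} it keeps each of them for a time at most
$CD/\delta$. Hence $w\le0$ after time $CD/\delta$. The proof of
Lemma~\ref{l:drop} applies equally to the functions $-w_k$, so also
$w\ge0$ after time $CD/\delta$. The identity $w=0$ is (\ref{e:hwave}).
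\end{proof}

\section{Optimal paths for rules of type B}\label{s:B}

Rules of type B need not be attractive, and their paths may cross
without meeting. Here planarity is replaced by a variational
principle.

\begin{proof}[Proof of Theorem~\ref{t:gen} for type B]
Join $(x+j,t)$ to $(x,t+1)$ by an edge of cost $c_{x,t}(j)$ whenever
this number is finite. In this section paths consist of such edges and
run forward in time. By (\ref{e:B}), $h(z)$ is the maximum of
$H(y)-{\rm cost}(\Gamma)$ over all $y$ and all paths $\Gamma$ from
$(y,0)$ to $z$.

Put $\rho_0:=(\rho_1+\rho_2)/2$, and let $g_i$ be a plane wave of
density $\rho_i$, $i=0,1,2$. For a path $\Gamma$ from $z'$ to $z''$ put
$$ \sigma_i(\Gamma):={\rm cost}(\Gamma)+g_i(z'')-g_i(z'),\qquad
   u(\Gamma):=\xi(z'')-\xi(z'). $$
The quantity $\sigma_i$ is additive over edges. On edges it is
nonnegative by (\ref{e:B}), and it takes finitely many values by
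periodicity. For a path of duration $\theta$, (\ref{e:plane2}) gives
\begin{equation}\label{e:slack}
 \sigma_i(\Gamma)={\rm cost}(\Gamma)+\rho_iu(\Gamma)-\beta\theta+O(1).
\end{equation}
The error term vanishes if $\Gamma$ is a {\em loop}, that is, if its
duration and its displacement are multiples of $P$.

Fix $z=(x,t)$. Every point of positive time has an incoming edge with
$\sigma_0=0$. So there is a path $\Gamma_0$ from time $0$ to $z$ with
$\sigma_0(\Gamma_0)=0$. By (\ref{e:slack}),
$0\le\sigma_i(\Gamma_0)=(\rho_i-\rho_0)u(\Gamma_0)+O(1)$ for $i=1,2$.
Hence $u(\Gamma_0)=O(1)$ and ${\rm cost}(\Gamma_0)=\beta t+O(1)$, which
gives
$$ h(z)\ge H(\xi(z))-\beta t-C. $$
Now let $\Gamma$ be an optimal path for $h(z)$ and let $u=u(\Gamma)$.
Then ${\rm cost}(\Gamma)=H(\xi(z)-u)-h(z)$. The last inequality,
(\ref{e:slack}) and (\ref{e:H}) give
$$ 0\le\sigma_i(\Gamma)\le\psi(-u)+\rho_iu-\delta|u|+CD,\qquad i=1,2. $$
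For one of the two indices $\psi(-u)+\rho_iu=0$, so
$|u|\le CD/\delta$. Therefore
$\sigma_1(\Gamma)+\sigma_2(\Gamma)\le CD/\delta$. It follows that all
but at most $CD/\delta$ edges of $\Gamma$ have $\sigma_1=\sigma_2=0$.

Cut $\Gamma$ into consecutive pieces of duration $P^2$ and a remainder.
As in Lemma~\ref{l:F}, each piece contains a loop of duration $lP$ with
$1\le l\le P$. If $t$ exceeds a sufficiently large multiple of
$D/\delta$, then at least $P\cdot P!$ pieces have
$\sigma_1=\sigma_2=0$. So $\Gamma$ contains $P!$ loops without common
edges, all of the same duration $lP$, with $\sigma_1=\sigma_2=0$. By
(\ref{e:slack}), each of them has $u=0$ and cost $\beta lP$.

By periodicity we may repeat or delete a loop, translating the later
part of the path accordingly. Inserting $P!/l$ extra copies of one of
our loops gives a path to $\tau z$ of cost
${\rm cost}(\Gamma)+\beta n$. Deleting $P!/l$ of them gives a path to
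$\tau^{-1}z$ of cost ${\rm cost}(\Gamma)-\beta n$. In both cases the
starting point is unchanged, so
$$ h(\tau z)\ge h(z)-\beta n,\qquad h(\tau^{-1}z)\ge h(z)+\beta n. $$
The first inequality at $z$ and the second at $\tau z$ give
(\ref{e:hwave}).
\end{proof}

\section{On the sharpness of the results}\label{s:sharp}

For every rule under consideration the corners have to be excluded, and
the order of the estimate cannot be improved in any phase which ends at
a corner.

\begin{theorem}\label{t:sharp}
Let the rule be of type A or B, and let $\rho_*\in(0,\bar K)$ be a
corner of $F$.

{\rm(a)} There is a regular configuration of density $\rho_*$ which
never becomes a travelling wave: there are no integers $p$, $n'\ge1$
and $t_0$ such that $X_{t+n'}(x+p)=X_t(x)$ for all $x$ and all
$t\ge t_0$.

{\rm(b)} Let $\rho_*$ be an endpoint of the phase $[\rho_1,\rho_2]$.
There are $c,\delta_0,D_0>0$ such that for all $0<\delta\le\delta_0$
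and $D\ge D_0$ some configuration satisfying (\ref{e:hyp}) violates
(\ref{e:wave}) at every time $t\le cD/\delta$.
\end{theorem}

\begin{proof}
Let $U$ be a continuous piecewise linear function with slopes in
$[0,\bar K]$. Define $\lambda$ by $\lambda(0)=0$ and
$\lambda(x)-\lambda(x-1)=K(x)/\bar K$. Then
\begin{equation}\label{e:U}
 h(x,0):=\lfloor U(\lambda(x))\rfloor=U(x)+O(1)
\end{equation}
is the counting function of a configuration in $\bX$.

Suppose that its trajectory is a travelling wave with parameters
$p,n',t_0$, where $p$ and $n'$ are multiples of $P$. (The latter can
always be arranged by multiplying both by $P$.) Then
$h(x+p,t+n')-h(x,t)$ is a difference of two solutions which is constant
in $x$ at time $t_0$. By Lemma~\ref{l:max}(a) it equals one constant
$-\gamma$ for all $t\ge t_0$. Put
$$ \Phi(\rho):=\rho p-F(\rho)n'+\gamma. $$
Let $U$ have slope $\rho$ on $[x_0-L,x_0+L]$, where $x_0\in\Z$.
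Comparison with a plane wave gives
$h(x,t)=U(x_0)+\rho(x-x_0)-F(\rho)t+O(1)$ whenever $|x-x_0|+rt\le L$.
Using this at $(x_0,t_0)$ and at $(x_0+jp,t_0+jn')$, we get
\begin{equation}\label{e:Phi}
 j\,|\Phi(\rho)|\le C\qquad\text{whenever }\ j(|p|+rn')+rt_0\le L.
\end{equation}

(a) Let $U$ have slope $\rho_*$ on the negative half-line, followed by
the slopes $\rho_*+(-1)^k\varepsilon/k$ on consecutive intervals of
lengths $2k^2$, $k=1,2,\dots$, with a small $\varepsilon>0$. The slope
tends to $\rho_*$ at infinity, so the configuration is regular with
density $\rho_*$. If it became a travelling wave, then by (\ref{e:Phi})
the sequence $k^2\Phi(\rho_*+(-1)^k\varepsilon/k)$ would be bounded. So
the piecewise linear function $\Phi$ would vanish at $\rho_*$ together
with both of its one-sided derivatives. Both one-sided derivatives of
$F$ at $\rho_*$ would then equal $p/n'$, which is impossible at a
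corner.

(b) Let $\rho_*=\rho_2$, the other case being symmetric, and let
$v'\ne v$ be the slope of $F$ in the next phase. Put $L:=D/(8\delta)$.
Let $U$ have slope $\rho_2+\delta$ on $[-L,L]$ and slope
$\rho_2-\delta$ elsewhere. For small $\delta$ and large $D$ the
condition (\ref{e:hyp}) holds.

Suppose that (\ref{e:wave}) holds at some time $t_0\le L/(2r)$. Since
$\tau$ is a symmetry of the rule, it holds at all later times. Here
$p=vn$ and $n'=n$, and $\gamma=\beta n$ by Theorem~\ref{t:gen}. Thus
$|\Phi(\rho_2+\delta)|=n\delta|v'-v|$. Taking
$j=\lfloor L/(4rn)\rfloor\ge L/(8rn)$ in (\ref{e:Phi}) gives
$D|v'-v|\le C$, which is false for large $D$.
\end{proof}

Both types of rules preserve the order of counting functions, and one
might expect this to be enough for Theorem~\ref{t:main}. It is not,
even for homogeneous nearest neighbor rules.

\begin{proposition}
There is a homogeneous table with $K=4$ which satisfies {\rm(O)} and
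has the same fundamental diagram as (\ref{e:bca}), but for which some
regular configuration of density $3/2$ violates (\ref{e:wave}) at all
times.
\end{proposition}

\begin{proof}
Lower the entries $q(3,1)$ and $q(4,0)$ of the table $\min\{a,4-b\}$ by
one:
$$ \begin{array}{c|ccccc}
 a\backslash b&0&1&2&3&4\\ \hline
 0&0&0&0&0&0\\ 1&1&1&1&1&0\\ 2&2&2&2&1&0\\
 3&3&\mathbf2&2&1&0\\ 4&\mathbf3&3&2&1&0
 \end{array} $$
Condition (O) holds by inspection. Since $P=1$, we have
$F(\rho)=q(\rho,\rho)$. This involves only the entries with
$|a-b|\le1$, so $F(\rho)=\min\{\rho,4-\rho\}$. The configuration
$$ X=\dots3\,0\,3\,0\,3\,1\,2\,1\,2\,1\dots $$
is regular with density $3/2$. All its particles move, except for one
at the last site containing three particles. This gives $TX(x)=X(x+1)$
for all $x$, so the jam travels upstream forever. Since $X$ is not
$2$-periodic, (\ref{e:wave}) with $v=n=1$ never holds.
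\end{proof}

\section{Relaxation of typical configurations}\label{s:stat}

A configuration with independent entries is in general not regular.
However, the estimate of Theorem~\ref{t:gen} is linear in $D$, so only
a fluctuation of order $t$ can keep a site out of the steady state
until time $t$.

\begin{theorem}
Let the rule be of type A or B. Let the entries $X(x)$ be independent,
with distributions $P$-periodic in $x$. Suppose that the mean density
$\rho$ is at distance $\Delta>0$ from the set of critical densities,
and put $v=F'(\rho)$. Then for all $x$ and $t$
$$ {\bf P}\{X_{t+n}(x+vn)\ne X_t(x)\}\le Ce^{-c\Delta^2t}. $$
\end{theorem}

\begin{proof}
Let $C_0$ be the constant of Theorem~\ref{t:gen} and put
$D:=\Delta t/C_0$. We may assume that $D$ exceeds any given constant,
since otherwise $\Delta^2t\le C$ and the claim is trivial. The event in
question depends only on the entries of $X$ in an interval $I$ of
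length at most $Ct$.

Let $Z_j$ be the centered sum of the first $j$ entries in $I$. By
Hoeffding's maximal inequality \cite{H},
$$ {\bf P}\Big\{\max_{j\le|I|}|Z_j|\ge D/4\Big\}
   \le2\exp\Big(-\frac{D^2}{8|I|\max_yK(y)^2}\Big)
   \le2e^{-c\Delta^2t}. $$
Suppose that $\max_j|Z_j|<D/4$. Outside $I$ replace $X$ by the
configuration (\ref{e:U}) with $U(y)=\rho y$. Every block of length
$\ell$ of the new configuration satisfies
$|m-\rho\ell|\le D/2+C\le D$. So (\ref{e:hyp}) holds with
$\delta=\Delta$, and Theorem~\ref{t:gen} gives (\ref{e:wave}) at time
$t$ for the new configuration. The replacement changes neither
$X_t(x)$ nor $X_{t+n}(x+vn)$, so these two numbers are equal.
\end{proof}

\end{document}
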